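\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\subs}[2]{\vskip3mm\noindent{\bf #1.} {\sc #2.}\vskip2mm}

\begin{document}

\begin{center}
{\Large The two-sided exit problem for a relatively stable\\[1mm]
random walk on $\mathbb{Z}$: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip6mm

\begin{abstract}
Let $S$ be an oscillating random walk on $\mathbb{Z}$ with step distribution $F$ and truncated mean $A(x)$, and suppose that $S$ is negatively relatively stable. Under regularity conditions on the right tail of $F$, Uchiyama proved that the renewal sequence $u$ and the renewal function $U$ of the ascending ladder heights satisfy
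$$u(x)\sim U(x)[1-F(x)]/|A(x)|,$$
and he determined the asymptotic probability that $S$ leaves $[0,R]$ upwards. We give a short, self-contained proof of these results. We find $u$ first, from a renewal identity of Nagaev, and then obtain the exit probability by counting visits just above and just below $R$. One argument covers both recurrent and transient walks, and for the latter it removes a hypothesis.
\end{abstract}

\section{Introduction}

Consider a random walk $S=(S_n)$ on $\mathbb{Z}$ whose steps are independent copies of a variable $X$ with distribution function $F$. Our standing assumptions are that $S$ is irreducible and oscillating and that $EX^2=\infty$. We write $P_x$ and $E_x$ when $S_0=x$, and omit the subscript when $x=0$. Let $\sigma_B=\inf\{n\ge1:S_n\in B\}$, $\sigma_y=\sigma_{\{y\}}$, and
$$T=\sigma_{(-\infty,-1]},\qquad \La_R=\{\sigma_{(R,\infty)}<T\},\qquad g(x,y)=\sum_{n=0}^\infty P_x[S_n=y,\ n<T].$$
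Let $u$ be the renewal sequence of the strict ascending ladder heights, and $v$ that of the absolute values of the weak descending ones. Set $U(x)=\sum_{k\le x}u(k)$, $V(x)=\sum_{k\le x}v(k)$ and $v_0=v(0)$. Finally, let $p(x)=P[X=x]$ and
$$H_+(x)=1-F(x),\qquad H(x)=P[|X|>x],\qquad A(x)=\int_0^x[1-F(t)-F(-t)]\,dt.$$
We abbreviate `slowly varying at infinity' to s.v.

Uchiyama \cite{U1} showed that $P_x(\La_R)\sim V(x)/V(R)$ for several classes of walks, among them those with $A(x)/xH(x)\to\infty$. We are concerned with the opposite case, that of negative relative stability:
\vskip2mm
{\bf (NRS)}\qquad $A(x)<0$ for large $x$, \ and \ $xH(x)/A(x)\to0$ as $x\to\infty$.
\vskip2mm\noindent
Here $P_x(\La_R)$ is of smaller order, and its exact asymptotic form is the main result of \cite{U2}. Our purpose is to simplify the proof. We state the results in subsection 1.1, numbered as in \cite{U2}, and describe the method and its sources in subsection 1.2.

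\subs{1.1}{Statement of the results}

Let
$$a(x)=\sum_{n=0}^\infty\big(P[S_n=0]-P[S_n=-x]\big).$$
For a transient walk let $G(x)=\sum_{n\ge0}P[S_n=x]$, so that $a(x)=G(0)-G(-x)$. Throughout, $\de\in(0,1)$ is an arbitrary constant.

\begin{theorem}\label{thm1}
Let $S$ be recurrent and satisfy {\rm (NRS)}. Then $a(-y)$ is s.v., $u(y)=o\big(a(-y)/V(y)\big)$, and for each $M\ge1$, as $y\to\infty$,
\begin{equation}\label{T1a}
g(x,y)=a(-y)-a(x-y)+o\big(a(-y)\big)\quad\mbox{uniformly for }0\le x\le My.
\end{equation}
In particular $g(y,y)\sim a(-y)$. Moreover,
\begin{align}
g(x,y)&=o\big(a(-y)V(x)/V(y)\big)&&\mbox{as $y\to\infty$, uniformly for $0\le x\le\de y$,}\label{T1b}\\
g(x,y)&\sim\frac{U(y)}{U(x)}\,[a(-x)-a(x)]&&\mbox{as $x\to\infty$, uniformly for $0\le y\le\de x$.}\label{T1c}
\end{align}
\end{theorem}

\begin{rem}
Theorem 1 of \cite{U2} is stated for positively relatively stable walks, and follows on applying the above to $-S$. Reflection exchanges the two arguments of $g$, turns $a(x)$ into $a(-x)$, and exchanges $u$ and $v$ up to the factor $v_0$.
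\end{rem}

The main theorem involves three further conditions:
\begin{gather}
\limsup_{x\to\infty}a(x)/a(-x)<1;\label{unb}\\
\limsup_{x\to\infty}H_+(\lambda x)/H_+(x)<1\quad\mbox{for some }\lambda>1;\label{dec}\\
\lim_{\lambda\downarrow1}\,\limsup_{x\to\infty}H_+(x)/H_+(\lambda x)=1.\label{ctn}
\end{gather}
The last two presuppose that $H_+>0$.

\begin{theorem}\label{thm2}
Suppose that $EX=0$ and that {\rm (NRS)}, \eqref{unb}, \eqref{dec} and \eqref{ctn} hold. Then
\begin{equation}\label{T2a}
u(x)\sim\frac{U(x)H_+(x)}{|A(x)|},\qquad P(\La_R)\sim v_0\,U(R)H_+(R),
\end{equation}
and as $y\to\infty$, uniformly for $0\le x\le\de y$,
\begin{gather}
g(x,y)\sim\frac{V(x)U(y)}{|A(y)|(x+1)}\int_{y-x-1}^yH_+(t)\,dt,\label{T2b}\\
\frac{P_x[\sigma_y<T]}{P_x(\La_y)}\sim\frac{a(-y)-a(y)}{a(-y)}.\label{T2c}
\end{gather}
\end{theorem}

The companion result replaces $EX=0$, \eqref{unb} and \eqref{ctn} by a local bound:
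\begin{equation}\label{loc}
p(x)\le CH_+(x)/x\qquad(x\ge1).
\end{equation}

\begin{theorem}\label{thm3}
Under {\rm (NRS)}, \eqref{dec} and \eqref{loc}, the relations \eqref{T2a} and \eqref{T2b} hold. So does \eqref{T2c} if $S$ is recurrent. If $S$ is transient, \eqref{T2c} holds with $[G(-y)-G(y)]/G(0)$ on its right side.
\end{theorem}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm2} or of Theorem \ref{thm3}, as $R\to\infty$, uniformly for $0\le x\le\de R$,
$$P_x(\La_R)\sim|A(R)|\,g(x,R)\sim\frac{V(x)U(R)}{x+1}\int_{R-x-1}^RH_+(t)\,dt.$$
\end{corollary}

\begin{rem}
(a) Theorem 3 of \cite{U2} assumes in addition that $E|X|=\infty$ and that $\limsup G(x)/G(-x)<1$. We need neither.

(b) The exit formula displayed in the abstract of \cite{U2} is misprinted, since its right side does not involve $R$. The statement in the body of that paper is Corollary \ref{cor}.
\end{rem}

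\subs{1.2}{The method and earlier work}

The proof in \cite{U2} starts from $P(\La_R)$. It decomposes the Green function of $[0,R]$ at the exit from $[0,R/2]$, estimates three ranges separately and closes with a recursion in $R$. The form of $u$ is deduced afterwards. General starting points, and then transient walks, each need a further round of estimates. We proceed in the opposite order and never estimate the Green function of an interval.

Our starting point is the identity \eqref{nag} of Nagaev \cite{N}, who used it to prove a local renewal theorem for distributions with s.v.\ tails (see \cite{AB} for another proof). Appendix (C) of \cite{U2} extends his theorem, and our Lemma \ref{lem:nag} is a form of the same argument. That extension needs local regularity of the ladder height distribution, and \cite{U2} applies it only under \eqref{loc}. The new observation is that this regularity can be dispensed with. Once the ladder height distribution is written in terms of $X$, the irregular part of Nagaev's sum is bounded by the Green function on the diagonal; see \eqref{Kbd}. Condition \eqref{unb} is just what makes that part negligible.

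When $u$ is known, so is $g$, and one application of the strong Markov property gives $P_x(\La_R)$. The overshoot bound used in this step is the one in \cite[Lemma 4.3]{U2}. The sources of the preliminary lemmas are indicated where they are stated. We prove all of them, so the only results quoted without proof are textbook facts from \cite{BGT,F,S}.

Section 2 collects these facts and the consequences of (NRS). Section 3 contains two lemmas and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} and the corollary are proved together in Section 4. The Appendix supplies a short proof of a known estimate for $a$.

\section{Preliminaries}

We use freely the uniform convergence theorem, Potter's bounds, and Karamata's integral and Tauberian theorems \cite[Chapter 1]{BGT}. The letter $C$ denotes constants that may change from line to line.

Let $Z$ be the first strict ascending ladder height, $-Y$ the first weak descending one, and $q(j)=P[Z=j]$. Put $u=v=0$ on the negative integers. The following identities are classical (\cite[Sections 18, 19]{S}, \cite[Section XII.3]{F}): for $x,y,n\ge0$ and $j\ge1$,
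\begin{gather}
g(x,y)=\sum_{k=0}^yu(k)v(x-y+k)=\sum_{k=0}^xv(k)u(y-x+k),\label{green}\\
q(j)=E[v(X-j)],\qquad E_x[V(S_n);\,n<T]=V(x).\label{ladder}
\end{gather}
Restarting the renewal process when it enters an interval gives
\begin{equation}\label{sub}
\sum_{k\in I}v(k)\le V(t)\quad\mbox{for every interval $I$ of length at most $t$.}
\end{equation}
For $x\ne y$ we have $P_x[\sigma_y<T]=g(x,y)/g(y,y)$, so $g(x,y)\le g(y,y)$. Also $g(y,y)$ is the mean number of visits to $0$ made by the walk from $0$ before it falls below $-y$. It is therefore nondecreasing in $y$, with limit $G(0)$ if $S$ is transient. If $S$ is recurrent, then \cite[Sections 28--30]{S}
\begin{equation}\label{harm}
a\ge0,\qquad E[a(z+X)]=a(z)+{\bf 1}_{\{z=0\}}.
\end{equation}

From now on (NRS) is in force and $m(x)=-A(x)$. Since $|m'(t)|\le H(t)=o(m(t)/t)$ almost everywhere, $m$ is s.v. The truncated step $X^{(x)}=(X\wedge x)\vee(-x)$ satisfies
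\begin{equation}\label{clip}
EX^{(x)}=-m(x),\qquad E\big[(X^{(x)})^2\big]=2\int_0^xtH(t)\,dt=o\big(xm(x)\big).
\end{equation}

The next lemma is essentially due to Uchiyama (\cite[Theorem 7]{Upot}, \cite{Urenw}). It is proved in the Appendix.

\begin{lemma}\label{lem:pot}
Let $X$ be any non-constant integer variable that satisfies {\rm (NRS)} and whose support generates the group $\mathbb{Z}$; the standing assumptions are not required. Then as $y\to\infty$, uniformly for $y\le z\le2y$,
$$a(-y)-a(z)\sim1/m(y),\qquad a(-y)-a(-z)=o\big(1/m(y)\big).$$
\end{lemma}

If $S$ is recurrent, the first relation and $a\ge0$ give $a(-y)\ge(1+o(1))/m(y)$. The second then shows that $a(-y)$ is s.v.

The slow variation of $U$ and $v$ in the next lemma is known (see \cite{R} and \cite[Section 1]{U1}). The formula for their product is obtained in \cite{U2} under \eqref{unb} or its transient analogue. All three come from computing one occupation time, that of \cite[Lemma 2.1]{U1}, in two ways.

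\begin{lemma}\label{lem:lad}
The functions $U$ and $v$ are positive and s.v., and
\begin{gather}
V(x)\sim xv(x),\qquad U(x)v(x)\sim1/m(x),\label{Uv}\\
P[Y>x]=o\big(1/V(x)\big),\qquad\sum_{j\le x}jq(j)=o\big(x/U(x)\big).\label{tails}
\end{gather}
\end{lemma}

\begin{proof}
Put $n_x=x/m(x)$, which tends to infinity, and $L=\lfloor4n_x\rfloor$. Truncation at $\pm x$ alters one of the first $L$ steps with probability at most $LH(x)\to0$. By \eqref{clip} and Kolmogorov's inequality,
$$\frac1x\max_{n\le L}|S_n-S_0+nm(x)|\longrightarrow0\quad\mbox{in probability.}$$
For $j=1,3$ let $N_j=\#\{0\le n<T:S_n\le jx\}$. The display shows that $N_j/n_x\to1$ in $P_x$-probability. It also shows that for large $x$ we have $P_z[T>L]\le1/2$ for all $0\le z\le3x$, whence $P_x[N_3>kL]\le2^{-k}$ by the strong Markov property. Thus the ratios $N_j/n_x$ are uniformly integrable, and $E_xN_j\sim n_x$.

On the other hand, \eqref{green} gives $E_xN_j=\sum_{k=0}^xv(k)U((j-1)x+k)$. Hence
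$$E_xN_1\le V(x)U(x)\le V(x)U(2x)\le E_xN_3.$$
It follows that the monotone function $U$ is s.v., and that $V(x)\sim x/\ell(x)$ with the s.v.\ function $\ell=mU$.

Now $\sum_kv(k)s^k\cdot\sum_kP[Y>k]s^k=1/(1-s)$, and the same identity holds for $u$ and $Z$. The Tauberian theorem yields
$$\int_0^xP[Y>t]\,dt\sim\ell(x),\qquad P[Z>x]\sim1/U(x).$$
These imply \eqref{tails}, because
$$\tfrac12xP[Y>x]\le\int_{x/2}^xP[Y>t]\,dt,\qquad\sum_{j\le x}jq(j)=\int_0^xP[Z>t]\,dt-xP[Z>x].$$
In particular $-Y$ satisfies (NRS).

By irreducibility there are paths from $0$ to $0$ and from $1$ to $0$. Moving their upward steps to the front shows that $v(0)=g(0,0)>1$ and $v(1)=g(1,0)>0$. So $Y$ takes both values $0$ and $1$, and $v(k)>0$ for all $k\ge0$. Lemma \ref{lem:pot} therefore applies to the walk with steps $-Y$. For that walk $a(-x)-a(x)=v(x)$ when $x>0$, so $v(x)\sim1/\ell(x)$. This proves \eqref{Uv}.
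\end{proof}

By \eqref{green} and the slow variation of $v$,
\begin{equation}\label{below}
g(x,y)\sim U(y)v(x)\quad\mbox{as $x\to\infty$, uniformly for $0\le y\le\de x$.}
\end{equation}

\section{Two lemmas and the proof of Theorem \ref{thm1}}

\begin{lemma}\label{lem:diag}
If $S$ is recurrent, then \eqref{T1a} holds. In particular $g(y,y)\sim a(-y)$.
\end{lemma}

\begin{proof}
By \eqref{harm} and optional stopping,
$$E_x[a(S_{n\wedge T}-y)]=a(x-y)+E_x\#\{0\le k<n\wedge T:S_k=y\}.$$
For large $z$ we have $a(z)\le a(-z)$, and $a(-z)$ is s.v. So for fixed $y$ and $\eta>0$ there is a constant $C$ with $a(z-y)\le\eta V(z)+C$ for all $z\ge0$. By \eqref{ladder},
$$E_x[a(S_n-y);\,n<T]\le\eta V(x)+CP_x[n<T],$$
and hence this expectation tends to $0$ as $n\to\infty$. We obtain
$$g(x,y)=E_x[a(S_T-y)]-a(x-y),$$
which is a case of \cite[Theorem 1]{Uladd}.

It remains to show that $E_x[a(S_T-y)]\sim a(-y)$ uniformly for $x\le My$. Summing over the descending ladder points in $[0,x]$ gives $P_x[|S_T|>t]\le V(x)P[Y>t]$. Put $\xi=(|S_T|/y)^{1/2}$. For each $\ep>0$, by \eqref{tails},
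$$E_x\xi\le\ep^{1/2}+\frac{V(My)}{y^{1/2}}\int_{\ep y}^\infty\frac{P[Y>t]}{t^{1/2}}\,dt=\ep^{1/2}+o(1).$$
Thus $E_x\xi\to0$ uniformly. By Potter's bounds, for any $\eta>0$ and all large $y$, the ratio $a(S_T-y)/a(-y)$ lies between $(1-\eta)(1-\xi)$ and $(1+\eta)(1+\xi)$. Taking expectations completes the proof.
\end{proof}

We turn to the renewal sequence. Let $u_2(y)=\sum_zu(z)u(y-z)$. Differentiating $\sum_xu(x)s^x=1/(1-Es^Z)$ gives Nagaev's identity
\begin{equation}\label{nag}
xu(x)=\sum_{y=0}^xu_2(y)\,(x-y)q(x-y).
\end{equation}
For $0<\ep\le1/2$ and $x\ge1$ put
$$J_\ep(x)=\sum_{0\le y\le\ep x}u_2(y)q(x-y).$$

\begin{lemma}\label{lem:nag}
Let $w$ be a positive function on the positive integers such that $w(z)\le Cw(x)$ whenever $x/2\le z\le x$. Fix $\ep$. If $J_\ep(x)=O(w(x))$, then
$$(1-\ep)J_\ep(x)\le u(x)\le J_\ep(x)+o(w(x)).$$
\end{lemma}

\begin{proof}
The terms of \eqref{nag} with $y\le\ep x$ have a sum between $(1-\ep)xJ_\ep(x)$ and $xJ_\ep(x)$. This gives the lower bound. For the other terms, $u_2(y)\le2U(x)\max_{\ep x/2\le z\le x}u(z)$. So by \eqref{tails},
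\begin{equation}\label{boot}
u(x)\le J_\ep(x)+o(1)\max_{\ep x/2\le z\le x}u(z).
\end{equation}
In this range $w(z)=O(w(x))$. Hence the ratio $r=u/w$ satisfies $r(x)\le C+\frac12\max_{1\le z\le x}r(z)$ for all $x$ beyond some $x_0$. Consequently $r$ never exceeds the larger of $2C$ and $\max_{1\le z\le x_0}r(z)$. The maximum in \eqref{boot} is therefore $O(w(x))$.
\end{proof}

The formula for $q$ in \eqref{ladder} turns $J_\ep$ into an expectation over a single step:
\begin{equation}\label{JK}
J_\ep(x)=E[K(X)],\qquad K(n)=\sum_{0\le y\le\ep x}u_2(y)v(n-x+y).
\end{equation}
Clearly $K(n)=0$ for $n<(1-\ep)x$. For the other $n$, expand $u_2$ and use \eqref{green}:
\begin{equation}\label{Kbd}
\begin{split}
K(n)&\le\sum_{z=0}^xu(z)\sum_{k=0}^{x-z}u(k)v(n-x+z+k)\\
&=\sum_{z=0}^xu(z)g(n,x-z)\le U(x)g(x,x).
\end{split}
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm1}.}
We have proved \eqref{T1a} and the slow variation of $a(-y)$. Relation \eqref{T1c} follows from \eqref{below}, \eqref{Uv} and Lemma \ref{lem:pot}. By \eqref{Kbd}, \eqref{Uv} and (NRS),
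$$J_{1/2}(x)\le U(x)g(x,x)P[X\ge x/2]=o\big(g(x,x)/V(x)\big).$$
Lemma \ref{lem:nag} with $w(x)=g(x,x)/V(x)$ now gives $u(x)=o\big(a(-x)/V(x)\big)$. Inserting this in the second sum of \eqref{green} yields \eqref{T1b}. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

In this section we assume the hypotheses of either theorem. Condition \eqref{ctn} holds in both cases, since \eqref{loc} gives $H_+(n-1)/H_+(n)\le1+C/n$. Iterating \eqref{ctn} and \eqref{dec}, we find $\beta>0$ such that for large $x$
\begin{equation}\label{reg}
H_+(x/2)\le CH_+(x),\qquad H_+(tx)\le Ct^{-\beta}H_+(x)\quad(t\ge1).
\end{equation}
We write $o_\ep(1)$ for a quantity whose absolute value has an upper limit, as the large variable tends to infinity, that tends to zero with $\ep$.

\subs{4.1}{The renewal sequence}

Let $w(x)=U(x)^2v(x)H_+(x)$. By \eqref{Uv}, the first relation of \eqref{T2a} says that $u\sim w$. By \eqref{reg}, $w$ satisfies the hypothesis of Lemma \ref{lem:nag}. It therefore suffices to show that
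\begin{equation}\label{goal}
J_\ep(x)=(1+o_\ep(1))\,w(x).
\end{equation}
We split the expectation in \eqref{JK} into two parts.

\vskip2mm
{\it Steps $X>(1+\ep)x$.} For $n>(1+\ep)x$ and $0\le y\le\ep x$ we have $\ep n/(1+\ep)\le n-x+y\le n$. Also
$$U(\ep x/2)^2\le\sum_{y\le\ep x}u_2(y)\le U(x)^2.$$
Since $U$ and $v$ are s.v., $K(n)\sim U(x)^2v(n)$ uniformly for such $n$.

Next, under the conditional law given $X>t$, the variables $(X/t)^{\beta/2}$ are uniformly integrable by \eqref{reg}. Hence $v(X)/v(t)\to1$ in probability, and by Potter's bounds also in mean. That is, $E[v(X);X>t]\sim v(t)H_+(t)$. Taking $t=(1+\ep)x$ and using \eqref{ctn},
$$E[K(X);\,X>(1+\ep)x]\sim U(x)^2v(x)H_+((1+\ep)x)=(1+o_\ep(1))\,w(x).$$

{\it Steps with $|X-x|\le\ep x$.} In the case of Theorem \ref{thm2} the walk is recurrent, as $EX=0$. Lemma \ref{lem:diag}, \eqref{unb}, Lemma \ref{lem:pot} and \eqref{Uv} give, for large $x$,
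$$g(x,x)\sim a(-x)\le C[a(-x)-a(x)]\sim CU(x)v(x).$$
So by \eqref{Kbd} and \eqref{ctn},
$$E[K(X);\,|X-x|\le\ep x]\le CU(x)^2v(x)P[|X-x|\le\ep x]=o_\ep(1)\,w(x).$$
In the case of Theorem \ref{thm3} we use \eqref{loc} and \eqref{sub} instead. The same expectation is then at most
$$\frac{CH_+(x)}x\sum_{|n-x|\le\ep x}K(n)\le\frac{CH_+(x)}x\,U(x)^2V(2\ep x)\sim2C\ep\,w(x).$$

This proves \eqref{goal}, and with it $u(x)\sim U(x)H_+(x)/m(x)$.

\subs{4.2}{The Green function}

Insert this formula in the second sum of \eqref{green}. Uniformly for $0\le x\le\de y$,
$$g(x,y)\sim\frac{U(y)}{m(y)}\sum_{k=0}^xv(k)H_+(y-x+k).$$
In this sum $v(k)$ may be replaced by its average $V(x)/(x+1)$. To check this uniformly, it is enough to consider bounded $x$ and $x\to\infty$. If $x$ is bounded, every $H_+(y-x+k)$ is asymptotic to $H_+(y)$ by \eqref{ctn}. If $x\to\infty$, these factors lie between $H_+(y)$ and $CH_+(y)$, and
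$$\sum_{k=0}^x\Big|v(k)-\frac{V(x)}{x+1}\Big|=o(V(x))$$
because $v$ is s.v. Finally $H_+(n)\sim H_+(n-1)=\int_{n-1}^nH_+(t)\,dt$, and \eqref{T2b} follows.

We also record that, uniformly for $0\le x\le\de R$ and $|y-R|\le2\ep R$,
\begin{equation}\label{cont}
g(x,y)=(1+o_\ep(1))\,g(x,R).
\end{equation}
Indeed, the arguments $R-x+k$ of $u$ in \eqref{green} are at least $(1-\de)R$. Replacing $R$ by $y$ changes them by a factor within $2\ep/(1-\de)$ of $1$, so \eqref{cont} follows from $u\sim w$ and \eqref{ctn}.

\subs{4.3}{The exit probability}

Let $0\le x\le\de R$ and $\tau=\sigma_{(R,\infty)}$. All estimates below are uniform in $x$. By the strong Markov property,
\begin{equation}\label{markov}
g(x,y)\ge E_x[g(S_\tau,y);\,\La_R],\quad\mbox{with equality if }y>R.
\end{equation}

{\it Lower bound.} For every $z\ge0$, the first sum in \eqref{green} and \eqref{sub} give
$$\sum_{R<y\le(1+\ep)R}g(z,y)\le U(2R)V(\ep R)\sim\frac{\ep R}{m(R)}.$$
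Sum the equality in \eqref{markov} over these $y$ and use \eqref{cont}. This yields
$$P_x(\La_R)\ge(1+o_\ep(1))\,m(R)g(x,R).$$

{\it Upper bound.} Take $y=\lfloor(1-\ep)R\rfloor$ and fix $M>1$. By \eqref{below} and \eqref{Uv}, $g(z,y)\sim1/m(R)$ uniformly for $R<z\le(M+1)R$. Given $\La_R$ and $S_{\tau-1}=k\in[0,R]$, the last step is distributed as $X$ conditioned on $X>R-k$. Hence, by \eqref{reg},
$$P_x[S_\tau>(M+1)R\mid\La_R]\le H_+(MR)/H_+(R)\le CM^{-\beta}.$$
Now \eqref{markov} and \eqref{cont} give
$$(1+o_\ep(1))\,m(R)g(x,R)\ge(1-CM^{-\beta})P_x(\La_R).$$

Letting $R\to\infty$, and then $\ep\downarrow0$ and $M\to\infty$, we conclude that
\begin{equation}\label{exit}
P_x(\La_R)\sim m(R)g(x,R).
\end{equation}
Together with \eqref{T2b} this is Corollary \ref{cor}. Its case $x=0$ is the second relation of \eqref{T2a}, because $g(0,R)=v_0u(R)$. Lastly, by \eqref{exit} and Lemma \ref{lem:pot},
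$$\frac{P_x[\sigma_y<T]}{P_x(\La_y)}=\frac{g(x,y)}{g(y,y)P_x(\La_y)}\sim\frac{a(-y)-a(y)}{g(y,y)}.$$
If $S$ is recurrent, then $g(y,y)\sim a(-y)$. If $S$ is transient, then $g(y,y)\to G(0)$ and the numerator equals $G(-y)-G(y)$. This completes the proof of Theorems \ref{thm2} and \ref{thm3}. \qed

\section{Appendix}

We prove Lemma \ref{lem:pot} by the classical device of shifting a Fourier integral by half a period (compare \cite{E}).

Let $\psi(\theta)=1-Ee^{i\theta X}$, which has no zero in $(0,2\pi)$. Since $e^{i\theta X}-1=i\theta X^{(1/\theta)}+O(1\wedge\theta^2X^2)$ for $\theta>0$, \eqref{clip} gives
\begin{equation}\label{psi}
\psi(\theta)\sim i\theta\,m(1/\theta)\qquad(\theta\downarrow0).
\end{equation}
In particular $\theta/\psi(\theta)$ is integrable on $(0,\pi)$. As $X$ is not constant, $|Ee^{i\theta X}|<1$ almost everywhere. By Fourier inversion and dominated convergence, the series defining $a$ converges and
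\begin{equation}\label{four}
a(-y)-a(z)=\frac1\pi\,{\rm Re}\int_0^\pi\frac{e^{iz\theta}-e^{-iy\theta}}{\psi(\theta)}\,d\theta.
\end{equation}
Let $z=\lambda y$ with $1\le|\lambda|\le2$, fix $M\ge\pi$, and split the integral at $M/y$.

In the part over $(0,M/y)$ substitute $\theta=s/y$. By \eqref{psi} and Potter's bounds, $ism(y)/[y\psi(s/y)]$ tends to $1$ and is $O(s^{-1/2})$ on $(0,M)$. So this part contributes
\begin{equation}\label{near}
\frac1{m(y)}\bigg[\frac1\pi\int_0^M\frac{\sin\lambda s+\sin s}s\,ds+o(1)\bigg]
\end{equation}
to \eqref{four}, uniformly in $\lambda$.

For the other part, note that
$$\psi(\theta)+\psi(t)-\psi(\theta+t)=E\big[(1-e^{i\theta X})(1-e^{itX})\big].$$
By the Cauchy--Schwarz inequality this has modulus at most $2|\psi(\theta)\psi(t)|^{1/2}$. By \eqref{psi} and continuity, $|\psi(\theta)|\le C|\psi(\theta')|$ for $0<\theta\le\theta'\le3\pi/2$. Therefore
$$\Big|\frac1{\psi(\theta)}-\frac1{\psi(\theta+t)}\Big|\le\frac{C|\psi(t)|^{1/2}}{|\psi(\theta)|^{3/2}}\qquad(0<t\le\theta\le\pi,\ t\le\pi/2).$$
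Take $t=\pi/|z|$, so that $e^{izt}=-1$. Adding the integral to its translate by $t$, and bounding the two end pieces of length $t$, we get
$$\bigg|\int_{M/y}^\pi\frac{e^{iz\theta}}{\psi(\theta)}\,d\theta\bigg|\le C|\psi(t)|^{1/2}\int_{M/y}^\pi\frac{d\theta}{|\psi(\theta)|^{3/2}}+\frac{Ct}{|\psi(M/y)|}.$$
By \eqref{psi} and Karamata's theorem, the right side is at most $CM^{-1/2}/m(y)$ for large $y$, with $C$ independent of $M$ and $\lambda$. The case $\lambda=-1$ covers the term $e^{-iy\theta}$.

As $M\to\infty$, the integral in \eqref{near} tends to $\pi$ if $\lambda>0$ and to $0$ if $\lambda<0$, uniformly for $1\le|\lambda|\le2$. This gives the two assertions of Lemma \ref{lem:pot}. \qed

\end{document}
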